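\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title[Schatten norms of Riesz potentials]
{An elementary proof of the isoperimetric inequality for Schatten norms of Riesz potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short self-contained proof of a theorem of Rozenblum, Ruzhansky and Suragan: among sets of a given measure in $\R^d$, balls maximise the Schatten $p$-norm of the Riesz potential of order $\alpha$, for every integer $p>d/\alpha$ and for $p=\infty$. We invoke no rearrangement theorem and no estimate of singular numbers. The comparison comes down to taking absolute values in a product of $2\times2$ matrices. The Hong-Krahn-Szeg\"o inequality follows in a few lines.
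\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Fix $0<\alpha<d$ and a set $\Omega\subset\R^d$ of finite Lebesgue measure $|\Omega|$. The Riesz potential operator acts in $L^2(\Omega)$ by
\begin{equation}\label{pot}
(\cR_\Omega f)(x):=\int_\Omega\varepsilon(x-y)f(y)\,dy,
\qquad \varepsilon(x):=c\,|x|^{\alpha-d}.
\end{equation}
The value of the constant $c>0$ plays no role below. With the usual normalisation, $\varepsilon$ is a fundamental solution of $(-\Delta)^{\alpha/2}$. For $\alpha=2$ one gets the Newton potential, which inverts the Laplacian with the nonlocal boundary condition of Kac \cite{Kac}. Other even values of $\alpha$ correspond in the same way to the poly-Laplacian, see \cite{KS}.

\subsection{}
Rozenblum, Ruzhansky and Suragan \cite{RRS} proved that
\begin{equation}\label{intro}
\|\cR_\Omega\|_p\le\|\cR_{\Omega^*}\|_p
\end{equation}
for all integers $p>d/\alpha$ and for $p=\infty$, where $\Omega^*$ is a ball of measure $|\Omega|$ and $\|\cdot\|_p$ is the Schatten norm. In their proof, Cwikel's estimate gives membership in the Schatten classes, and theorems of Russo and Goffeng express $\|\cR_\Omega\|_p^p$ as a multiple integral. The Brascamp-Lieb-Luttinger inequality \cite{BLL} then compares the integrals. The case $p=\infty$ is treated separately, by Jentzsch's theorem and the Riesz rearrangement inequality.

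Our purpose is to prove \eqref{intro}, in the same generality, without any of these six results. The argument has three steps.
\begin{itemize}
\item We write $\cR_\Omega^p=S^*S$, where $S$ has a nonnegative kernel, so that the trace formula becomes an instance of Tonelli's theorem. One use of the arithmetic-geometric mean inequality shows that the integral is finite and also controls its dependence on $\Omega$.
\item When the space is folded along a hyperplane, the integrand becomes the trace of a product of $2\times2$ matrices. In a suitable basis, pushing $\Omega$ to one side of the hyperplane replaces every entry by its absolute value.
\item An integration in polar coordinates finds a hyperplane for which this operation brings $\Omega$ closer to the ball by a definite amount.
\end{itemize}
We work throughout with sets and with the singular kernel itself. There is no smoothing, no induction on the dimension and no selection of convergent subsequences. From operator theory we need only the Schur test, the spectral theorem, and the fact that an operator $S$ with a square integrable kernel $s$ is compact and has $\Tr S^*S=\iint|s|^2$.

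\subsection{}
Inequalities of this type go back to Luttinger's work \cite{Lu} on the Dirichlet Laplacian. The later treatment of convolution type operators in \cite{RS} also rests on \cite{BLL}.

The operation in our second step is the classical polarisation, or two-point rearrangement, of Wolontis \cite{Wo} and Baernstein and Taylor \cite{BT}. The closest earlier works are those of Burchard and Schmuckenschl\"ager \cite{BS} and Morpurgo \cite{Mo}. They apply polarisation to multiple integrals in which all pairs of variables may interact, and the statement of Lemma \ref{lem:pol} is a special case of their inequalities. Here the interactions form a cycle, which allows a short proof by the transfer matrix of the Ising chain \cite{KW}. For the first eigenvalue of $\cR_\Omega$, polarisation was used by Anoop and Johnson \cite{AJ}.

The averaging in our third step, Lemma \ref{lem:step}, is due to Burchard and Fortier \cite{BF}, see also \cite{Bu}. The factorisation $\cR_\Omega=T^*T$ appears in \cite{RRS}, where it gives positivity and prepares for Cwikel's estimate, and computing traces by iterated kernels is classical. The contribution of this note is thus the elementary proof of Proposition \ref{prop}, the matrix proof of Lemma \ref{lem:pol}, and the observation that together with the averaging they give the whole theorem. The borrowed steps are proved in full as well.

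\subsection{}
Section \ref{SEC:result} contains the trace formula and the statements of the theorems. Inequality \eqref{intro} is proved in Section \ref{SEC:proof}. In Section \ref{SEC:second} we deduce the companion result of \cite{RRS} on the second eigenvalue.

\section{Main results}\label{SEC:result}

\subsection{Properties of the operator $\cR_\Omega$}
Null sets do not affect \eqref{pot}, so all sets are taken to be Borel. We write $\chi_E$ for the characteristic function of $E$. For a compact nonnegative operator with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$, counted with multiplicity, the Schatten norm $\|\cdot\|_p$ is the $\ell^p$-norm of the sequence $(\lambda_j)$.

Fix an integer $p>d/\alpha$; note that $p\ge2$. Put
\begin{equation}\label{J}
J(\Omega):=\int_{\Omega^p}\prod_{i=1}^p\varepsilon(x_i-x_{i+1})\,dx_1\dots dx_p,
\qquad x_{p+1}:=x_1.
\end{equation}

\begin{prop}\label{prop}
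Let $|\Omega|\le V<\infty$.
\begin{enumerate}
\item There is a constant $C$, depending only on $\varepsilon$, $p$ and $V$, such that
\begin{equation}\label{Lip}
J(\Omega)\le J(F)+C\,|\Omega\setminus F|\quad\text{for every }F\subset\R^d.
\end{equation}
In particular, taking $F=\emptyset$, we have $J(\Omega)<\infty$.
\item The operator $\cR_\Omega$ is compact and nonnegative, and
\begin{equation}\label{trace}
\|\cR_\Omega\|_p^p=J(\Omega).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $q=p/(p-1)$. The condition $p>d/\alpha$ says exactly that $q(d-\alpha)<d$. Hence, for all $x\in\R^d$,
\begin{equation}\label{M}
\int_\Omega\varepsilon(x-y)^q\,dy\le M:=\int_{|z|<1}\varepsilon(z)^q\,dz+c^qV<\infty.
\end{equation}
By the arithmetic-geometric mean inequality,
\begin{equation}\label{AMGM}
\prod_{i=1}^p\varepsilon(x_i-x_{i+1})\le\frac1p\sum_{j=1}^p\ \prod_{i\ne j}\varepsilon(x_i-x_{i+1})^q.
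\end{equation}
In each product on the right one edge of the cycle is missing, so the variables form a path. Integrate over $\Omega$ in an endpoint of the path other than $x_1$, apply \eqref{M}, and repeat until only $x_1$ is left. This shows that the part of the integral \eqref{J} where $x_1\notin F$ is at most $M^{p-1}|\Omega\setminus F|$. By cyclic symmetry the same holds for each $x_i$. The part where all $x_i$ lie in $F$ is at most $J(F)$. Thus \eqref{Lip} holds with $C=pM^{p-1}$.

(2) Since $\sup_x\int_\Omega\varepsilon(x-y)\,dy<\infty$, the operator $\cR_\Omega$ is bounded by the Schur test. Let $h(x)=\gamma|x|^{\alpha/2-d}$. As $0<\alpha<d$, the convolution $h*h$ is finite away from the origin. It is positive, radial and homogeneous of degree $\alpha-d$, so we may choose $\gamma>0$ with $h*h=\varepsilon$. Set
$$
(Tf)(z):=\int_\Omega h(z-y)f(y)\,dy,\qquad z\in\R^d.
$$
Tonelli's theorem gives $\langle Tf,Tg\rangle=\langle\cR_\Omega f,g\rangle$ for nonnegative $f,g\in L^2(\Omega)$. Therefore $T:L^2(\Omega)\to L^2(\R^d)$ is bounded and $\cR_\Omega=T^*T\ge0$.

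Let $S=\cdots TT^*T$ be the alternating product with $p$ factors, so that $S^*S=\cR_\Omega^p$. By Tonelli's theorem, $S$ has the kernel
$$
s(z_p,z_0)=\int\prod_{i=0}^{p-1}h(z_i-z_{i+1})\,dz_1\dots dz_{p-1},
$$
where $z_i$ ranges over $\Omega$ for even $i$ and over $\R^d$ for odd $i$. Squaring joins two such paths into a cycle. With the same convention, and $z_{2p}:=z_0$,
$$
\iint s^2\,dz_0\,dz_p=\int\prod_{i=0}^{2p-1}h(z_i-z_{i+1})\,dz_0\dots dz_{2p-1}=J(\Omega).
$$
In the last step we integrated out the odd variables, using $h*h=\varepsilon$. This quantity is finite by (1), so $\cR_\Omega^p=S^*S$ is compact and has trace $J(\Omega)$. By the spectral theorem, $\cR_\Omega$ is compact and \eqref{trace} holds.
\end{proof}

\subsection{Statement of the theorems}
Both statements are due to Rozenblum, Ruzhansky and Suragan \cite{RRS}. The set $\Omega$ need not be open, bounded or connected.

\begin{thm}\label{THM:main}
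Let $0<\alpha<d$, let $\Omega\subset\R^d$ have finite positive measure, and let $\Omega^*$ be a ball of the same measure. Then
$$
\|\cR_\Omega\|_p\le\|\cR_{\Omega^*}\|_p<\infty
$$
for every integer $p>d/\alpha$ and for $p=\infty$.
\end{thm}

The case $p=\infty$ is the Rayleigh-Faber-Krahn inequality for $\cR_\Omega$. It implies the following Hong-Krahn-Szeg\"o inequality, in which $\lambda_j(\Omega)$ denotes the $j$th eigenvalue of $\cR_\Omega$.

\begin{thm}\label{THM:second}
Let $B$ be a ball of measure $V/2$. Then $\lambda_2(\Omega)\le\lambda_1(B)$ whenever $|\Omega|=V$. If $\Omega_l$ consists of two copies of $B$ at distance $l$, then $\lambda_2(\Omega_l)\to\lambda_1(B)$ as $l\to\infty$.
\end{thm}

\section{Proof of Theorem \ref{THM:main}}\label{SEC:proof}

Let $H$ be a closed half-space, and let $\sigma:x\mapsto\bar x$ be the reflection in its boundary. The \emph{polarisation} $E^H$ of a set $E$ is obtained by moving each point $y\in E\setminus H$ to $\bar y$, provided that $\bar y\notin E$. In other words, for $x\in H$,
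\begin{equation}\label{pol}
\chi_{E^H}(x)=\max\{\chi_E(x),\chi_E(\bar x)\},\qquad
\chi_{E^H}(\bar x)=\min\{\chi_E(x),\chi_E(\bar x)\}.
\end{equation}
In particular, $|E^H|=|E|$.

\begin{lem}\label{lem:pol}
For every set $E$ of finite measure, $J(E)\le J(E^H)$.
\end{lem}

\begin{proof}
For distinct $x,y\in H$ put $u=\chi_E(x)$, $v=\chi_E(\bar x)$,
$$
a=\varepsilon(x-y)=\varepsilon(\bar x-\bar y),\qquad
b=\varepsilon(x-\bar y)=\varepsilon(\bar x-y),
$$
and
$$
D(x)=\begin{pmatrix}u&0\\0&v\end{pmatrix},\qquad
K(x,y)=\begin{pmatrix}a&b\\b&a\end{pmatrix}.
$$
Since $|x-y|\le|x-\bar y|$, we have $a\ge b>0$. Splitting each integration in \eqref{J} between $H$ and its mirror image gives
\begin{equation}\label{fold}
J(E)=\int_{H^p}\Tr\bigl[D(x_1)K(x_1,x_2)\cdots D(x_p)K(x_p,x_1)\bigr]\,dx_1\dots dx_p,
\end{equation}
because the $2^p$ terms of the trace correspond to the choices of $x_i$ or $\bar x_i$ for each $i$. In the basis $(1,1)$, $(1,-1)$ the matrices $D$ and $K$ become
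$$
\frac12\begin{pmatrix}u+v&u-v\\u-v&u+v\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}a+b&0\\0&a-b\end{pmatrix}.
$$
By \eqref{pol}, passing from $E$ to $E^H$ preserves $u+v$ and turns $u-v$ into $|u-v|$. Since $a\pm b\ge0$, every entry of every factor in \eqref{fold} is thereby replaced by its absolute value. The trace is a sum of products of entries, so it does not decrease.
\end{proof}

Next we choose the half-space, following the averaging argument of \cite{BF}.

\begin{lem}\label{lem:step}
Let $B\subset U$ be open balls centred at the origin. There is $\kappa>0$ such that every $E\subset U$ with $|E|\le|B|$ has a polarisation $E^H\subset U$ satisfying
$$
|E^H\setminus B|\le|E\setminus B|-\kappa\,|E\setminus B|^2.
$$
\end{lem}

\begin{proof}
Put $X=B\setminus E$ and $Y=E\setminus B$, so that $|X|\ge|Y|$. Given a reflection $\sigma$, let $H$ be a closed half-space bounded by its mirror and containing the origin. Then $|x|\le|\bar x|$ for $x\in H$, so polarisation moves no point away from the origin. Hence $E^H\subset U$, and no point leaves $B$. If $y\in Y\cap\sigma X$, then $\bar y\in B\setminus E$ and $|\bar y|<|y|$. Thus $y\notin H$, and $y$ is moved into $B$. Consequently,
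\begin{equation}\label{gain}
|E^H\setminus B|\le|Y|-|Y\cap\sigma X|.
\end{equation}

For $\omega\in\mathbb S^{d-1}$ and $t\in\R$ consider the reflection $\sigma_{\omega,t}\,y=y+(t-2y\cdot\omega)\omega$. Let $L$ be the diameter of $U$. By the substitution $r=t-2y\cdot\omega$ and polar coordinates centred at $y$ (with the counting measure on $\mathbb S^0$ if $d=1$),
\begin{align*}
\int_{\mathbb S^{d-1}}\int_\R|Y\cap\sigma_{\omega,t}X|\,dt\,d\omega
&=\int_Y\int_{\mathbb S^{d-1}}\int_\R\chi_X(y+r\omega)\,dr\,d\omega\,dy\\
&=2\int_Y\int_X\frac{dx\,dy}{|x-y|^{d-1}}\ \ge\ 2L^{1-d}|Y|^2.
\end{align*}
Since $t=(y+\sigma_{\omega,t}\,y)\cdot\omega$ and $X,Y\subset U$, only $|t|<L$ contributes on the left. So some reflection has $|Y\cap\sigma X|\ge\kappa|Y|^2$, where $\kappa=L^{-d}/|\mathbb S^{d-1}|$. It remains to insert this in \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
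By translation invariance we may take $B=\Omega^*$ to be an open ball centred at the origin. Fix an integer $p>d/\alpha$ and a concentric open ball $U\supset B$. Starting from $E_0=\Omega\cap U$, apply Lemma \ref{lem:step} repeatedly to get sets $E_1,E_2,\ldots\subset U$, all of measure $|E_0|\le|B|$. The numbers $\delta_n=|E_n\setminus B|$ satisfy $0\le\delta_{n+1}\le\delta_n-\kappa\delta_n^2$, so $\delta_n\to0$. By Lemma \ref{lem:pol} and \eqref{Lip} with $V=|B|$,
$$
J(\Omega\cap U)\le J(E_n)\le J(B)+C\delta_n\longrightarrow J(B).
$$
Letting $U$ increase to $\R^d$, we obtain $J(\Omega)\le J(B)<\infty$ by monotone convergence. In view of \eqref{trace}, this is the assertion for finite $p$.

The $\ell^p$-norms of a sequence tend to its $\ell^\infty$-norm as $p\to\infty$, provided they are finite for some $p<\infty$. So the case $p=\infty$ follows by letting $p\to\infty$ through the integers.
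\end{proof}

\section{Proof of Theorem \ref{THM:second}}\label{SEC:second}

As in \cite{RRS}, we use the classical splitting of a function into its positive and negative parts. A standard bisection argument removes the need for any information on the signs of eigenfunctions.

\begin{proof}
If $|E|\le V/2$, then $\cR_E$ is a compression of $\cR_{E'}$ for some $E'\supset E$ of measure $V/2$. So Theorem \ref{THM:main} gives
\begin{equation}\label{half}
\|\cR_E\|_\infty\le\lambda_1(B)\quad\text{whenever }|E|\le V/2.
\end{equation}
Let $u_1,u_2$ be real orthonormal eigenfunctions for $\lambda_1(\Omega),\lambda_2(\Omega)$, and put $f_\theta=u_1\cos\theta+u_2\sin\theta$. The two sets
$$
\Theta_\pm=\bigl\{\theta\in\R:\ |\{x\in\Omega:\pm f_\theta(x)>0\}|>V/2\bigr\}
$$
are disjoint, are open by Fatou's lemma, and are interchanged by $\theta\mapsto\theta+\pi$. As $\R$ is connected, some $\theta$ belongs to neither. For this $\theta$, each of the positive and negative parts $f_\pm\ge0$ of $f=f_\theta$ vanishes outside a set of measure at most $V/2$. Since $\langle\cR_\Omega f_+,f_-\rangle\ge0$, we get from \eqref{half}
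\begin{align*}
\lambda_2(\Omega)\le\langle\cR_\Omega f,f\rangle
&\le\langle\cR_\Omega f_+,f_+\rangle+\langle\cR_\Omega f_-,f_-\rangle\\
&\le\lambda_1(B)\bigl(\|f_+\|_{L^2}^2+\|f_-\|_{L^2}^2\bigr)=\lambda_1(B).
\end{align*}

Now let $v_1,v_2$ be normalised first eigenfunctions of the two balls forming $\Omega_l$, extended by zero. They are orthonormal, $\langle\cR_{\Omega_l}v_i,v_i\rangle=\lambda_1(B)$, and
$$
|\langle\cR_{\Omega_l}v_1,v_2\rangle|\le c\,l^{\alpha-d}\|v_1\|_{L^1}\|v_2\|_{L^1}\le c\,l^{\alpha-d}|B|.
$$
The max-min principle, applied to their span, gives $\lambda_2(\Omega_l)\ge\lambda_1(B)-c\,l^{\alpha-d}|B|$. Together with the upper bound, this proves the convergence.
\end{proof}

\end{document}
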